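\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\peak}{peak}
\DeclareMathOperator{\quo}{quo}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\title{Postorder Preimages: Fast Counting and Log-Concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How quickly can one count the decreasing plane trees with a given postorder, and how are the refined counts distributed? We replace the sums over valid hook configurations in Defant's formulas by one recurrence, valid for arbitrary weights on the numbers of children. When the weights have a rational generating function, we evaluate it in $O(n\log^3 n\log\log n)$ arithmetic operations. For all log-concave weights, we prove that the count by vertices with an odd number of children is log-concave. It follows that the peak polynomial of every fiber of the stack-sorting map on $S_n$ is ultra-log-concave of order $\lceil n/2\rceil$. It also follows that the descent polynomial of a fiber stays ultra-log-concave when each peak receives any weight $\lambda\geq 0$; this was known for $\lambda\leq 2$.
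\end{abstract}

\section{Introduction}

A \emph{decreasing plane tree} is a rooted plane tree whose vertices are distinct positive integers, with every child smaller than its parent. Its \emph{postorder} lists the postorders of the subtrees of the root from left to right, followed by the root. Many trees can share a postorder, and Defant \cite{Postorder} asked how many trees in a given family have a prescribed one. He gave an answer for \emph{$S$-trees}, in which the number of children of each vertex lies in a set $S\ni 0$. He did the same for \emph{$r$-ary trees}, in which each vertex has $r$ distinguishable slots, each empty or holding one child. His answers are sums over objects called valid hook configurations.

For binary trees, these formulas count preimages under the stack-sorting map. They have since been extended to families of colored binary trees \cite{Troupes} and rewritten as sums over lattice points of nestohedra \cite{Fertilitopes}. The sums can have exponentially many terms, and they do not show how the refined counts compare with one another. This suggests the following question.

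\begin{question}\label{Q1}
How quickly can the trees with postorder $\pi$ be counted, and what inequalities do the refined counts satisfy?
\end{question}

We treat all of the families in \cite{Postorder} together. Fix weights $w_0,w_1,\ldots$, and let $\phi(u)=\sum_{d\geq0}w_du^d$. The weight of a tree is the product, over its vertices, of $w_d$, where $d$ is the number of children of the vertex. Let $W(\pi)$ be the total weight of the decreasing plane trees with postorder $\pi$. The choice $\phi(u)=\sum_{d\in S}u^d$ counts $S$-trees, and $\phi(u)=(1+u)^r$ counts $r$-ary trees. Multiplying $w_d$ by a variable $t$ for each $d$ in a set $R$ gives the refined counts in \cite[Theorems 4.3 and 4.4]{Postorder}.

We first give a recurrence for $W(\pi)$ that holds for all weights (Theorem~\ref{ThmFormula}). For $\pi\in S_n$, it can be evaluated in nearly quadratic time in general and in nearly linear time when $\phi$ is rational (Theorem~\ref{ThmFast}). The latter case includes $r$-ary trees and $S$-trees for every eventually periodic $S$.

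Our main result (Theorem~\ref{ThmMain}) concerns the total weight $W_j$ of the trees with postorder $\pi$ in which exactly $j$ vertices have an odd number of children. For a class of weights containing all log-concave ones with $w_0>0$, we prove that
\[
W_j^2\geq\left(1+\frac2j+\frac2{N-j}\right)W_{j-2}W_{j+2},\qquad\text{where } N=n-1-\des(\pi).
\]
The closest earlier work is a recent paper of Defant \cite{LogConcave}. Using Lorentzian polynomials, he proved that the descent polynomial of a stack-sorting fiber is ultra-log-concave, even when each peak is given a weight $\lambda\in[0,2]$. We extend his theorem to every $\lambda\geq0$ (Theorem~\ref{ThmLambda}). We do so by proving that the peak polynomial itself is ultra-log-concave (Theorem~\ref{ThmPeak}). To our knowledge, even its unimodality is new. The order of ultra-log-concavity that we obtain exceeds the smallest conceivable order by one.

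Throughout, $\N=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. A \emph{descent} of $\pi$ is an index $i$ with $\pi_i>\pi_{i+1}$, and a \emph{peak} is an index $i$ with $\pi_{i-1}<\pi_i>\pi_{i+1}$. We write $\des(\pi)$ and $\peak(\pi)$ for their numbers. A nonnegative sequence $(b_i)$ is \emph{log-concave} if its support is an interval and $b_i^2\geq b_{i-1}b_{i+1}$ for all $i$. A polynomial $\sum_{i=0}^db_ix^i$ is \emph{ultra-log-concave of order $d$} if $\bigl(b_i/\binom di\bigr)_{i=0}^d$ is log-concave.

\section{Degree Sequences}

In this section, we encode the trees with postorder $\pi\in S_n$ by integer vectors. For binary trees, this encoding is equivalent to the laminar matroid in \cite{LogConcave}. The root of a decreasing tree is its largest vertex and comes last in its postorder. We therefore assume from now on that $\pi_n=n$, since all of our counts are zero otherwise.

\begin{definition}
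Let $T_\pi$ be the tree on $[n]$, rooted at $n$, in which the parent of $i<n$ is the least $v>i$ with $\pi_v>\pi_i$. Let $I_v$ be the longest interval of positions that ends at $v$ and contains no entry larger than $\pi_v$.
\end{definition}

The children $c_1<\cdots<c_k$ of $v$ are the positions of the right-to-left maxima among the entries in positions $I_v\setminus\{v\}$. Consequently, $I_v$ is the concatenation of $I_{c_1},\ldots,I_{c_k},\{v\}$, and it consists of $v$ and its descendants. A position $v$ is a leaf of $T_\pi$ exactly when $v=1$ or $v-1$ is a descent, so $T_\pi$ has $\des(\pi)+1$ leaves.

For a vector of integers $d_i$, put $h_v=\sum_{i\in I_v}(1-d_i)$. Equivalently,
\begin{equation}\label{EqHeight}
h_v=1-d_v+\sum_{c\text{ child of }v}h_c.
\end{equation}

\begin{lemma}\label{LemDegrees}
Send a decreasing plane tree with postorder $\pi$ to $(d_1,\ldots,d_n)$, where $d_i$ is the number of children of $\pi_i$. This is a bijection onto the set of vectors in $\N^n$ such that $h_v\geq1$ for all $v$ and $h_n=1$.
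\end{lemma}

\begin{proof}
A \emph{forest on} an interval $J$ is an ordered list of decreasing plane trees whose postorders concatenate to the part of $\pi$ in positions $J$. We show by induction on $v$ that the forests on $I_v$ correspond bijectively to the vectors $(d_i)_{i\in I_v}$ of nonnegative integers with $h_i\geq1$ for all $i\in I_v$, and that $h_v$ is the number of trees in the forest. The case $v=n$ gives the lemma.

Let $c_1<\cdots<c_k$ be the children of $v$. In a forest on $I_v$, the entry $\pi_v$ is the root of the last tree, and deleting it leaves a forest on $I_v\setminus\{v\}$. Each $\pi_{c_i}$ is a root of this smaller forest because no later entry of it is larger. Hence, the smaller forest is a concatenation of forests on $I_{c_1},\ldots,I_{c_k}$.

Conversely, take any such forests, with $h=h_{c_1}+\cdots+h_{c_k}$ trees in total. Since $\pi_v$ exceeds all of their entries, we may make the last $d_v$ roots its children for any $d_v$ with $0\leq d_v\leq h$. The result has $h+1-d_v=h_v$ trees, and the condition $d_v\leq h$ says that $h_v\geq1$.
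\end{proof}

\section{From Degrees to Polynomials}

In this section, the weights may lie in any commutative ring. For a Laurent series $G$ in $1/x$, let $[G]_{>0}$ be the sum of its terms of positive degree in $x$. A recurrence of the following kind for the binary case appears in \cite{LogConcave}.

\begin{theorem}\label{ThmFormula}
Define polynomials $F_1,\ldots,F_n$ by
\[
F_v(x)=\Bigl[x\,\phi(1/x)\prod_{c\text{ child of }v}F_c(x)\Bigr]_{>0}.
\]
Then $W(\pi)$ is the coefficient of $x$ in $F_n$.
\end{theorem}

\begin{proof}
By \eqref{EqHeight} and induction, $F_v$ is the sum of $x^{h_v}\prod_{i\in I_v}w_{d_i}$ over all nonnegative vectors $(d_i)_{i\in I_v}$ with $h_i\geq1$ for every $i\in I_v$. Now apply Lemma~\ref{LemDegrees}.
\end{proof}

\begin{example}
Let $\pi=3142567$ and $\phi(u)=1+au+u^2$. The leaves of $T_\pi$ are $1,2,4$, so $F_1=F_2=F_4=x$. We then find $F_3=x(1+ax+x^2)$ and $F_5=x(1+ax+x^2)^2$. Next, $F_6=3ax+(3a^2+3)x^2+\cdots$, so $W(\pi)=6a^2+3$. Setting $a=2$ shows that $27$ decreasing binary trees have postorder $\pi$.
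\end{example}

Let $\mathsf M(m)=m\log m\log\log m$ for large $m$. Two polynomials of degree at most $m$ can be multiplied in $O(\mathsf M(m))$ ring operations \cite{CK}. The same bound holds for division with remainder by a monic polynomial \cite[Chapter~9]{GG}. The next proof combines these facts with heavy paths \cite{ST} and a folklore bisection method for counting lattice paths under a staircase.

\begin{theorem}\label{ThmFast}
For arbitrary weights, $W(\pi)$ can be computed in $O(n\,\mathsf M(n))$ ring operations. If $\phi=A/B$, where $A$ and $B$ are polynomials of degree at most $b$ with $b\geq1$ and $B(0)=1$, then $O(\mathsf M(bn)\log^2n)$ ring operations suffice.
\end{theorem}

\begin{proof}
We have $\deg F_v\leq|I_v|$. Thus, Theorem~\ref{ThmFormula} requires $O(n)$ multiplications of polynomials of degree $O(n)$, which proves the first claim.

For the second, write $\phi(1/x)=P(x)/Q(x)$, where $Q$ is monic of degree $b$ and $\deg P\leq b$. For a polynomial $G$, we have $[x\phi(1/x)G]_{>0}=x\quo(PG,Q)$, where $\quo$ denotes the quotient in division with remainder.

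At each nonleaf of $T_\pi$, call one child $c$ with largest $|I_c|$ \emph{heavy}, and call the others \emph{light}. The edges to heavy children partition $[n]$ into paths. Passing from a light child to its parent at least doubles the size of the subtree. Therefore, the sum of $|I_v|$ over the top vertices $v$ of these paths is $O(n\log n)$. It now suffices to treat one path $v_1,\ldots,v_m$, listed from bottom to top, with $\sigma=|I_{v_m}|$. We must compute $F_{v_m}$ in $O(\mathsf M(b\sigma)\log \sigma)$ operations, given $F_c$ for the light children $c$ of the vertices $v_i$.

Let $L_i$ be the product of $F_c$ over the light children $c$ of $v_i$, and let $\ell_i$ be $1$ plus the sum of the corresponding sizes $|I_c|$. Then $\deg L_i<\ell_i$ and $\sum_i\ell_i=\sigma$. Balanced product trees give all of the $L_i$ in $O(\mathsf M(\sigma)\log \sigma)$ operations. The linear map
\[
\Theta_i(F)=x\quo(PL_iF,Q)
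\]
raises degrees by at most $\ell_i$, and $F_{v_m}=\Theta_m\cdots\Theta_1(1)$.

For an interval $J\subseteq[m]$, let $\Theta_J$ be the composition of the maps $\Theta_i$ for $i\in J$, applied in increasing order of $i$. Put $\Pi_J=\prod_{i\in J}xPL_i$ and $\|J\|=b|J|+\sum_{i\in J}\ell_i$. Then $\deg\Pi_J\leq\|J\|$. Every division is exact when the input is a multiple of $Q^{|J|}$, so
\[
\Theta_J(Q^{|J|}G)=\Pi_JG.
\]
Bisect $[m]$ recursively, and compute $\Pi_J$ and $Q^{|J|}$ from the bottom up for all intervals $J$ that arise. If $|J|=1$, we evaluate $\Theta_J(F)$ directly. If $J$ has halves $J_1<J_2$, we write $F=Q^{|J|}G+F'$ with $\deg F'<b|J|$ and use
\[
\Theta_J(F)=\Pi_JG+\Theta_{J_2}(\Theta_{J_1}(F')).
\]
Both recursive calls receive inputs of degree at most $\|J\|$, so their nonrecursive work is $O(\mathsf M(\|J\|))$. The sizes $\|J\|$ on one level of the bisection sum to at most $2b\sigma$, and there are $O(\log \sigma)$ levels. The precomputation obeys the same bound.
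\end{proof}

\section{Flows in Signed Graphs}

We now turn to the second half of Question~\ref{Q1}. It is convenient to work with weighted integer flows on signed graphs; see \cite{MM} for background on such flows.

\begin{definition}
A \emph{network} consists of finite sets $V$ and $E$ of vertices and edges, together with a vector $\rho_e\in\Z^V$ satisfying $\|\rho_e\|_1\leq2$ and a weight function $f_e\colon\Z\to\mathbb R_{\geq0}$ for each $e\in E$. We call $e$ a \emph{half-edge} if $\|\rho_e\|_1=1$.

A \emph{flow with demand} $\beta\in\Z^V$ is a vector $x\in\Z^E$ with $\sum_ex_e\rho_e=\beta$. Its weight is $\prod_ef_e(x_e)$. Let $Z(\beta)$ be the total weight of these flows. When $0<Z(\beta)<\infty$, let $\E_\beta$ denote expectation for a flow chosen with probability proportional to its weight.

A \emph{probe} is a function $\psi(x)=\sum_e\kappa_ex_e$ such that $|\kappa_e|\leq1$ for all $e$ and $\kappa_e=0$ whenever $\|\rho_e\|_1=2$.
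\end{definition}

We identify each vertex with its standard basis vector. Our first goal is to show that changing the demand by one unit changes the mean of a probe by at most one.

The strategy comes from the recursive coupling of Chen and Gu \cite{CG}, who push a unit discrepancy across an edge chosen by comparing means. Their edges take only the values $0$ and $1$, so an edge can be fixed and removed at each step. The variables $h_v$ in Lemma~\ref{LemDegrees} take many values, and we need a different way to cross such an edge. We begin with geometric weights, using the convention $0^0=1$.

\begin{lemma}\label{LemGeometric}
Suppose that $f_e(z)=y_e^z$ for $z\geq0$ and $f_e(z)=0$ for $z<0$, where $y_e\geq0$. Suppose also that some $\omega\in\Z^V$ satisfies $\omega\cdot\rho_e\geq1$ for all $e$. If $\psi$ is a probe, $\|\beta'-\beta\|_1\leq1$, and $Z(\beta)Z(\beta')>0$, then
\[
|\E_{\beta'}\psi-\E_\beta\psi|\leq\|\beta'-\beta\|_1.
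\]
\end{lemma}

\begin{proof}
The hypothesis on $\omega$ ensures that each demand has finitely many nonnegative flows and that $\omega\cdot(\beta+\beta')\in\N$. Fix $V$ and $\omega$. We induct on $\omega\cdot(\beta+\beta')$, for all edge sets, weights, and probes at once. The case $\beta=\beta'$ is trivial, so assume $\|\beta'-\beta\|_1=1$.

Suppose the inequality fails for a weight vector $\mathbf y^0$. For $\mathbf y$ in the box $\prod_e[0,y^0_e]$, write $\Delta(\mathbf y)=\E_{\beta'}\psi-\E_\beta\psi$ and
\[
\Phi(\mathbf y)=\sqrt{Z(\beta)Z(\beta')}\,\max\{|\Delta(\mathbf y)|-1,0\},
\]
where $\Phi(\mathbf y)=0$ if $Z(\beta)Z(\beta')=0$. Since $\Delta$ is bounded, $\Phi$ is continuous. Among its maximizers, choose $\mathbf y$ with $\sum_ey_e$ as small as possible. Then $|\Delta(\mathbf y)|>1$.

\emph{Choosing an edge.} Put $\varepsilon=\beta'-\beta$. We have
\[
1=\varepsilon\cdot\varepsilon=\sum_e(\varepsilon\cdot\rho_e)(\E_{\beta'}x_e-\E_\beta x_e),
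\]
so the term of some edge $e$ is positive. Exchanging $\beta$ and $\beta'$ changes the signs of both factors, so we may assume that both are positive. Write $\rho=\rho_e$ and $X=x_e$. Then
\begin{equation}\label{EqEdge}
\E_{\beta'}X>\E_\beta X\qquad\text{and}\qquad\|\varepsilon-\rho\|_1=\|\rho\|_1-1.
\end{equation}
In particular, $y_e>0$.

\emph{Choosing a parameter.} Let $G(t)=\E_\beta t^X$ and $\widehat G(t)=\E_{\beta'}t^X$. We claim that some $t\in[0,1)$ satisfies
\begin{equation}\label{EqT}
tG(t)\leq\widehat G(t)\leq G(t).
\end{equation}
Both functions equal $1$ at $t=1$. By \eqref{EqEdge}, the right inequality holds at some $t_0$ slightly less than $1$. If the left inequality fails at $t_0$, then $\widehat G(t)-tG(t)$ is negative at $t_0$ and nonnegative at $0$. It therefore has a zero in $[0,t_0)$, and this zero satisfies \eqref{EqT}.

Fix such a $t$, and abbreviate $G=G(t)$ and $\widehat G=\widehat G(t)$. Note that $\widehat G<1$. Choose $\theta\in[0,1]$ with $\widehat G=(1-\theta+\theta t)G$, and put
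\[
\xi=(1-\theta)(1-G),\qquad\eta=\theta(1-tG).
\]
Then $\xi,\eta\geq0$ and $\xi+\eta=1-\widehat G$.

\emph{Splitting the two distributions.} Let $\widetilde{\mathbf y}$ be obtained from $\mathbf y$ by replacing $y_e$ with $ty_e$, and let $\widetilde\E$ denote the corresponding expectation. Let $\E^*$ refer to the network obtained from the one with weights $\mathbf y$ by adding a copy of $e$ with the same $\rho$ and $\kappa_e$ and with weight parameter $ty_e$. In that network, the total weight with which $e$ and its copy together carry $z$ units is $y_e^z(1-t^{z+1})/(1-t)$.

Consider the flows with a demand $\delta\in\{\beta,\beta'\}$. Multiplying their weights by $t^X$, by $1-t^{X+1}$, or by $1-t^X$ changes the mean of $\psi$ to
\[
\widetilde\E_\delta\psi,\qquad\E^*_\delta\psi,\qquad\text{or}\qquad\kappa_e+\E^*_{\delta-\rho}\psi,
\]
respectively. For the last of these, remove one unit from $e$. Now use the identity
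\[
1=(1-\theta+\theta t)t^X+(1-\theta)(1-t^X)+\theta(1-t^{X+1})
\]
for demand $\beta$, and use $1=t^X+(1-t^X)$ for demand $\beta'$. We obtain
\begin{align*}
\E_\beta\psi&=\widehat G\,\widetilde\E_\beta\psi+\xi\,(\kappa_e+\E^*_{\beta-\rho}\psi)+\eta\,\E^*_\beta\psi,\\
\E_{\beta'}\psi&=\widehat G\,\widetilde\E_{\beta'}\psi+(\xi+\eta)(\kappa_e+\E^*_{\beta'-\rho}\psi).
\end{align*}
Terms with coefficient zero are omitted, and every other expectation here is defined. Subtracting gives
\[
\Delta(\mathbf y)=\widehat G\,\Delta(\widetilde{\mathbf y})+\xi\bigl(\E^*_{\beta'-\rho}\psi-\E^*_{\beta-\rho}\psi\bigr)+\eta\bigl(\kappa_e+\E^*_{\beta'-\rho}\psi-\E^*_\beta\psi\bigr).
\]

The induction hypothesis applies to both parenthesized expressions because $\omega\cdot\rho\geq1$. The first has absolute value at most $1$. By \eqref{EqEdge}, the second has absolute value at most $|\kappa_e|+\|\rho\|_1-1\leq1$. Since $|\Delta(\mathbf y)|>1$, it follows that $\widehat G>0$ and
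\[
|\Delta(\mathbf y)|-1\leq\widehat G\bigl(|\Delta(\widetilde{\mathbf y})|-1\bigr)\leq\sqrt{G\widehat G}\,\bigl(|\Delta(\widetilde{\mathbf y})|-1\bigr).
\]
Passing from $\mathbf y$ to $\widetilde{\mathbf y}$ multiplies $Z(\beta)$ by $G$ and $Z(\beta')$ by $\widehat G$. Hence, $\Phi(\mathbf y)\leq\Phi(\widetilde{\mathbf y})$. As $ty_e<y_e$, this contradicts the choice of $\mathbf y$.
\end{proof}

Call a network \emph{log-concave} if every $f_e$ is log-concave with finite nonempty support.

\begin{proposition}\label{PropProbe}
In a log-concave network, if $\psi$ is a probe, $\|\beta'-\beta\|_1=1$, and $Z(\beta)Z(\beta')>0$, then $|\E_{\beta'}\psi-\E_\beta\psi|\leq1$.
\end{proposition}

\begin{proof}
We modify the network one edge $e$ at a time. Each modification translates $\beta$ and $\beta'$ by a common vector and changes $\psi$ by a constant. Write $\rho_e=\alpha+\alpha'$ with $\|\alpha\|_1,\|\alpha'\|_1\leq1$, taking $\alpha'=0$ if $\|\rho_e\|_1\leq1$. In particular, $\alpha'=0$ if $\kappa_e\neq0$.

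First suppose that every weight is \emph{flat}, meaning that $f_e(z)=y_e^z$ on a finite interval and $f_e(z)=0$ elsewhere, with $y_e>0$. After shifting $x_e$, we may assume that the interval is $[0,b]$. Add a new vertex $u$, and add $bu-b\alpha'$ to both demands. Replace $e$ by two edges with vectors $u+\alpha$ and $u-\alpha'$, geometric weights with parameters $y_e$ and $1$, and probe coefficients $0$ and $-\kappa_e$. These edges carry $x_e$ and $b-x_e$, so flows and their weights are preserved. Once every edge has been replaced, Lemma~\ref{LemGeometric} applies, with $\omega$ the sum of the new vertices.

In general, $\log f_e$ is concave on the support of $f_e$. On this support, $f_e(z)$ is therefore a constant multiple of
\[
y^z\prod_{i=1}^kq_i^{|z-m_i|}
\]
for some $y>0$, integers $m_i$, and numbers $q_i\in(0,1)$. If $k\geq1$, add vertices $u_1,\ldots,u_k$ with demand $0$, and replace $e$ by edges with vectors
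\[
\alpha+u_1,\quad u_2-u_1,\quad\ldots,\quad u_k-u_{k-1},\quad\alpha'-u_k.
\]
These edges carry the same value in every flow. Give the $i$th edge the weight $q_i^{|z-m_i|}$ for $i\leq k$. Give the last edge the flat weight $y^z$ on the support of $f_e$, along with the probe coefficient $\kappa_e$.

Finally, for $i\leq k$, let $\rho$ be the vector of the $i$th edge. Replace this edge by two edges with vectors $\rho$ and $-\rho$, each with the flat weight $q_i^z$ on $[0,L]$, and subtract $m_i\rho$ from both demands. This replaces $q_i^{|z-m_i|}$ by the sum of $q_i^{z'+z''}$ over $z',z''\in[0,L]$ with $z'-z''=z-m_i$. As $L\to\infty$, the sum tends to $q_i^{|z-m_i|}/(1-q_i^2)$. Only finitely many values of $z$ occur, so the expectations converge, and the result follows from the flat case.
\end{proof}

We next apply Proposition~\ref{PropProbe} to pairs of flows with a fixed sum. This is modeled on the antipodal pairs of Kahn and Neiman \cite{KN}.

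\begin{theorem}\label{ThmFlows}
Consider a log-concave network with exactly $N$ half-edges, each of whose weights is supported in $\{0,1\}$. Fix a demand $\beta$. Let $j(x)$ be the sum of $x_e$ over the half-edges, and let $Z_j$ be the total weight of the flows with $j(x)=j$. Then $\{j:Z_j>0\}$ is an arithmetic progression with difference $2$, possibly empty, and
\[
Z_j^2\geq\left(1+\frac2j+\frac2{N-j}\right)Z_{j-2}Z_{j+2}\qquad\text{for }2\leq j\leq N-2.
\]
\end{theorem}

\begin{proof}
Let $B$ be the set of half-edges. Summing the coordinates of $\sum_ex_e\rho_e=\beta$ shows that the parity of $j(x)$ is fixed.

Let $x$ and $x'$ be flows of positive weight. Take $|x'_e-x_e|$ copies of the vector $\operatorname{sgn}(x'_e-x_e)\rho_e$ for each $e$, and write each copy as a sum of $\|\rho_e\|_1$ signed unit vectors. The copies sum to zero, so we can pair these unit vectors, each with its negative. The pairing links the copies into paths and cycles. Each of these sums to zero and contains either no half-edge or two of them. Adding the paths and cycles one at a time leads from $x$ to $x'$ through flows that lie coordinatewise between the two and hence have positive weight. Each step changes $j$ by $0$ or $\pm2$. This proves the first claim.

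Now fix $j$ of the correct parity. Let $D$ be a sum of two flows of positive weight, with $\sum_{e\in B}D_e=2j$. The weights $g_e(z)=f_e(z)f_e(D_e-z)$ define another log-concave network. Let $\nu_D(i)$ be the total weight, in this network, of the flows with demand $\beta$ and $j(x)=j+i$. Then
\begin{equation}\label{EqPairs}
Z_j^2=\sum_D\nu_D(0)\qquad\text{and}\qquad Z_{j-2}Z_{j+2}=\sum_D\nu_D(2).
\end{equation}
The set $B_D=\{e\in B:D_e=1\}$ has even size, say $2m$. A flow counted by $\nu_D(i)$ has $x_e=1$ for exactly $m+i$ edges $e\in B_D$.

Fix $a\in B_D$. For $\epsilon\in\{0,1\}$, let $\nu^\epsilon(i)$ be the part of $\nu_D(i)$ coming from flows with $x_a=\epsilon$. The involution $x\mapsto D-x$ shows that $\nu^0(-i)=\nu^1(i)$. We claim that
\begin{equation}\label{EqOneEdge}
\nu^1(2)\leq\nu^1(0).
\end{equation}
We may assume that $\nu^1(2)>0$. Put $p=\nu^1(2)/(\nu^1(0)+\nu^1(2))$.

Delete $a$ from the network with weights $g_e$. Add a new vertex $u$ with demand $0$, and add $u$ to $\rho_e$ for each $e\in B\setminus\{a\}$. Finally, add a half-edge $e_0$ with vector $-u$ whose weight is the indicator function of $\{j-2,j-1,j,j+1\}$. The probe $\psi=x_{e_0}$ equals the sum of $x_e$ over $B\setminus\{a\}$.

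The demand $\beta$ corresponds to $x_a=0$. For this demand, $\psi$ takes the values $j-2$ and $j$ in the ratio $\nu^0(-2):\nu^0(0)$, so its mean is $j-2p$. The demand $\beta-\rho_a$ corresponds to $x_a=1$. For this demand, $\psi$ takes the values $j-1$ and $j+1$ in the ratio $\nu^1(0):\nu^1(2)$, so its mean is $j-1+2p$. Proposition~\ref{PropProbe} gives $4p-1\leq1$, which is \eqref{EqOneEdge}.

Summing \eqref{EqOneEdge} over $a\in B_D$ yields $(m+2)\nu_D(2)\leq m\,\nu_D(0)$. If $Z_j=0$, the theorem now follows from \eqref{EqPairs}. Otherwise, choose flows $x$ and $x'$ of the original network independently, each conditioned on having $j$-value $j$. Let $2m$ be the number of half-edges on which they differ. Then \eqref{EqPairs} gives
\[
Z_{j-2}Z_{j+2}\leq Z_j^2\;\E\,\frac m{m+2}.
\]
If $p_e$ is the probability that $x_e=1$, then $\sum_{e\in B}p_e=j$, so
\[
\E\,m=\sum_{e\in B}p_e(1-p_e)\leq\frac{j(N-j)}N.
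\]
The function $m/(m+2)$ is increasing and concave, so Jensen's inequality completes the proof.
\end{proof}

\section{Refinements by Parity}

We return to trees. Call a sequence of nonnegative real weights \emph{admissible} if its support is $\N$ or an interval $\{0,\ldots,q\}$ and
\[
w_{d+1}w_{d+2}\geq w_dw_{d+3}\qquad\text{for all }d\geq0.
\]
Every log-concave sequence with $w_0>0$ is admissible. This includes the weights for $r$-ary trees, for $\{0,\ldots,r\}$-trees, and for $\N$-trees. Every sequence whose support is $\{0,1,2\}$ is also admissible.

\begin{theorem}\label{ThmMain}
Let the weights be admissible, and put $N=n-1-\des(\pi)$. Let $W_j$ be the total weight of the decreasing plane trees with postorder $\pi$ in which exactly $j$ vertices have an odd number of children. Then $\{j:W_j>0\}$ is a possibly empty arithmetic progression with difference $2$ contained in $[0,N]$, and
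\[
W_j^2\geq\left(1+\frac2j+\frac2{N-j}\right)W_{j-2}W_{j+2}\qquad\text{for }2\leq j\leq N-2.
\]
\end{theorem}

\begin{proof}
No vertex has more than $n$ children, so we may assume that the support of the weights is $\{0,\ldots,q\}$. Put $r_d=w_{d+1}/w_d$ for $0\leq d<q$. Admissibility says that $r_{d+2}\leq r_d$. Define
\begin{align*}
f(g)&=w_0\,r_1r_3\cdots r_{2g-1}&&\text{for }0\leq g\leq\lfloor q/2\rfloor,\\
f'(g)&=r_0r_2\cdots r_{2g-2}&&\text{for }0\leq g\leq\lceil q/2\rceil,
\end{align*}
and let both functions vanish elsewhere. They are log-concave, and $w_d=f(\lfloor d/2\rfloor)f'(\lceil d/2\rceil)$ for all $d\geq0$.

In Lemma~\ref{LemDegrees}, we must have $d_v=0$ at each leaf $v$ of $T_\pi$. For each of the $N$ nonleaves $v$, introduce variables $g_v$ and $g'_v$ with weights $f$ and $f'$, along with a variable $m_v\in\{0,1\}$ with weight $1$. For each $v<n$, introduce a variable $h_v\in[n]$ with weight $1$, and regard $h_n=1$ as a constant. Impose the equations
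\begin{align*}
g'_v-g_v-m_v&=0&&\text{for each nonleaf }v,\\
h_v-\sum_{c\text{ child of }v}h_c+g_v+g'_v&=1&&\text{for each }v,
\end{align*}
omitting $g_v+g'_v$ when $v$ is a leaf.

The first equation says that $g_v=\lfloor d_v/2\rfloor$ and $g'_v=\lceil d_v/2\rceil$, where $d_v=g_v+g'_v$, and that $m_v$ is the parity of $d_v$. The second is \eqref{EqHeight}. By Lemma~\ref{LemDegrees}, the solutions of positive weight correspond to the trees of positive weight with postorder $\pi$. The two weights agree up to the constant factor $w_0^{\des(\pi)+1}$.

Each $m_v$ occurs in one equation, and every other variable occurs in two, always with coefficient $\pm1$. We therefore have a log-concave network whose vertices are the equations and whose half-edges are the $N$ variables $m_v$. Apply Theorem~\ref{ThmFlows}.
\end{proof}

\begin{example}
The term $2/j$ cannot be increased. Take $\phi(u)=1+au+u^2$, so that $W(123)=a^2+1$. Given two permutations ending in their largest entries, place the first above and to the left of the second, and then append a new largest entry. By \eqref{EqHeight}, the value of $W$ on the result is the product of its values on the two pieces. Iterating gives a permutation with $W(\pi)=(a^2+1)^m$. For this permutation,
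\[
\frac{W_{2l}^2}{W_{2l-2}W_{2l+2}}=\Bigl(1+\frac1l\Bigr)\Bigl(1+\frac1{m-l}\Bigr),
\]
which tends to $1+2/j$ when $j=2l$ is fixed and $m\to\infty$.
\end{example}

\section{The Stack-Sorting Map}

West's stack-sorting map $s$ \cite{West} fixes the empty word and satisfies $s(LmR)=s(L)s(R)m$, where $m$ is the largest entry of $LmR$. Reading a tree in symmetric order (left subtree, root, right subtree) is a bijection from the decreasing binary trees with postorder $\pi$ to $s^{-1}(\pi)$ \cite[Chapter~8]{Bona}. Under this bijection, right children correspond to descents, and vertices with two children correspond to peaks.

Bousquet-M\'elou \cite{Bousquet} asked for a method to compute $|s^{-1}(\pi)|$, and the first such method appeared in \cite{Postorder}. Taking $\phi(u)=(1+u)^2$ in Theorem~\ref{ThmFast} computes this number in $O(n\log^3n\log\log n)$ arithmetic operations.

Let $\gamma_k$ be the number of decreasing $\{0,1,2\}$-trees with postorder $\pi$ in which exactly $k$ vertices have two children. Such a tree has $n-1-2k$ vertices with one child, and each of these children may be made a left or a right child. Thus, exactly $2^{n-1-2k}\gamma_k$ permutations in $s^{-1}(\pi)$ have $k$ peaks. These are the numbers in \cite[Corollary 5.1]{Postorder}, where they are indexed by the $k+1$ valleys. Moreover,
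\begin{equation}\label{EqGamma}
D_\pi^\lambda(x):=\sum_{\sigma\in s^{-1}(\pi)}\lambda^{\peak(\sigma)}x^{\des(\sigma)}=\sum_k\gamma_k\lambda^kx^k(1+x)^{n-1-2k}.
\end{equation}

B\'ona \cite{Bona02} proved that $D^1_\pi$ is symmetric and unimodal, and Br\"and\'en \cite{Actions} proved that it is $\gamma$-nonnegative. Defant conjectured that it is real-rooted \cite{Counting}. In \cite{LogConcave}, he gave a counterexample and proved that $D_\pi^\lambda$ is ultra-log-concave of order $n-1$ for $0\leq\lambda\leq2$. Log-concavity of $(\gamma_k)$ implies log-concavity of $D^\lambda_\pi$ \cite{FPV}, but for general symmetric polynomials the converse is false.

\begin{theorem}\label{ThmPeak}
For every $\pi\in S_n$, the sequence $(\gamma_k)$ is log-concave, and
\[
\gamma_k^2\geq\Bigl(1+\frac1k\Bigr)\Bigl(1+\frac1{n/2-k}\Bigr)\gamma_{k-1}\gamma_{k+1}\qquad\text{for }1\leq k<n/2.
\]
In particular, $\sum_{\sigma\in s^{-1}(\pi)}z^{\peak(\sigma)}$ is ultra-log-concave of order $\lceil n/2\rceil$.
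\end{theorem}

\begin{proof}
Put $j=n-1-2k$. With $\phi(u)=1+u+u^2$, we have $\gamma_k=W_j$. By Theorem~\ref{ThmMain}, the support of $(\gamma_k)$ is an interval. We may assume that $\gamma_{k-1}\gamma_{k+1}>0$, so that $2\leq j\leq N-2$. Since $N-j=2k-\des(\pi)$, that theorem gives
\begin{equation}\label{EqStrong}
\frac{\gamma_k^2}{\gamma_{k-1}\gamma_{k+1}}\geq1+\frac2j+\frac2{2k-\des(\pi)}.
\end{equation}
The desired lower bound is $(1+\frac1k)(1+\frac2{j+1})$. If $\des(\pi)\geq1$, the right side of \eqref{EqStrong} exceeds this bound by at least
\[
\frac2{j(j+1)}+\frac1{k(2k-1)}-\frac2{k(j+1)}\geq2\Bigl(\frac1{j+1}-\frac1{2k}\Bigr)^2\geq0.
\]
If $\pi$ is the identity, then every unlabeled tree has exactly one labeling with postorder $\pi$, and this labeling is decreasing. The classical count of $\{0,1,2\}$-trees gives $\gamma_k=(n-1)!/(k!\,(k+1)!\,j!)$. Hence,
\begin{equation}\label{EqIdentity}
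\frac{\gamma_k^2}{\gamma_{k-1}\gamma_{k+1}}=\frac{k+2}k\cdot\frac{(j+2)(j+1)}{j(j-1)}\geq\Bigl(1+\frac1k\Bigr)\Bigl(1+\frac2j\Bigr),
\end{equation}
which is again sufficient. Finally, multiplying $\gamma_k$ by $2^{n-1-2k}$ does not change these ratios.
\end{proof}

To pass from peaks to descents, we use three facts about Lorentzian polynomials due to Br\"and\'en and Huh \cite[Example 2.26, Proposition 2.2, and Theorem 3.2]{BH}.
\begin{itemize}
\item A polynomial $\sum_{i=0}^db_ix^iy^{d-i}$ is Lorentzian if and only if $\sum_ib_ix^i$ is ultra-log-concave of order $d$.
\item A homogeneous real-stable polynomial with nonnegative coefficients is Lorentzian.
\item Let $T$ be a linear map on the polynomials of degree at most $m$ in $u$ and at most $d$ in $v$. Suppose that $T$ sends monomials to homogeneous polynomials and shifts total degree by a constant. If $\sum_{k,l}\binom mk\binom dlT(u^kv^l)\,z_1^{m-k}z_2^{d-l}$ is Lorentzian, then $T$ preserves the Lorentzian property.
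\end{itemize}
The next lemma is a slight variant of a theorem of Br\"and\'en, Ferroni, and Jochemko \cite[Theorem 3.3]{BFJ}.

\begin{lemma}\label{LemTransform}
If $m\leq d$ and $\sum_{k=0}^ma_kz^k$ is ultra-log-concave of order $d$, then $\sum_{k=0}^ma_kx^k(1+x)^{m+d-2k}$ is ultra-log-concave of order $m+d$.
\end{lemma}

\begin{proof}
Define $T(u^kv^l)=(xy)^k(x+y)^{m-k+l}$. The sum in the third fact equals
\[
(xy+xz_1+yz_1)^m(x+y+z_2)^d.
\]
This is a product of elementary symmetric polynomials, so it is real-stable. Apply $T$ to the Lorentzian polynomial $\sum_ka_ku^kv^{d-k}$.
\end{proof}

\begin{theorem}\label{ThmLambda}
For every $\pi\in S_n$ and every $\lambda\geq0$, the polynomial $D_\pi^\lambda$ is ultra-log-concave of order $n-1$.
\end{theorem}

\begin{proof}
Put $M=n-1$ and $a_k=\lambda^k\gamma_k$. By \eqref{EqGamma}, the coefficient of $x^i$ in $D_\pi^\lambda$ is $b_i=\sum_ka_k\binom{M-2k}{i-k}$. This sequence is symmetric, and its support is an interval. Let $e_i=b_i/\binom Mi$. It suffices to prove that $e_i^2\geq e_{i-1}e_{i+1}$ for $1\leq i\leq M/2$. We consider three cases.

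Case 1: Suppose $i\leq(M-3)/2$. Put $m=i+1$ and $d=M-m$, so that $d\geq n/2$ and $d\geq m$. By Theorem~\ref{ThmPeak}, the polynomial $\sum_{k\leq m}a_kz^k$ is ultra-log-concave of order $d$. The terms with $k>m$ do not contribute to $b_{i-1}$, $b_i$, or $b_{i+1}$, so Lemma~\ref{LemTransform} gives the inequality.

Case 2: Suppose $i=\lfloor M/2\rfloor$. For $k\leq h\leq M-k$, we have
\[
\binom{M-2k}{h-k}\Big/\binom Mh=\frac{(M-2k)!}{M!}\prod_{t=0}^{k-1}(h-t)(M-h-t).
\]
The left side vanishes for all other $h\in\{0,\ldots,M\}$, and each factor on the right is largest when $h=i$. Hence, $e_i$ is the largest term of its sequence, and the inequality follows.

Case 3: Suppose $M=2K$ and $i=K-1\geq1$. If $\pi$ is the identity, then \eqref{EqIdentity} shows that $\sum_ka_kz^k$ is ultra-log-concave of order $K$, and Lemma~\ref{LemTransform} applies with $m=d=K$. Otherwise, $N<n-1$, so $a_0=0$. We must show that
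\begin{equation}\label{EqCenter}
b_{K-1}^2\geq\frac{K(K+2)}{K^2-1}\,b_Kb_{K-2}.
\end{equation}
For $l\geq0$, put $g_l=a_{K-l}$, with $g_l=0$ for $l>K$. Put $p_l=g_l\binom{2l}l$ and $q_l=g_{l+1}\binom{2l+2}l$. Then
\[
b_K=\sum_lp_l,\qquad b_{K-1}=\sum_lp_l\,\frac l{l+1}=\sum_lq_l,\qquad b_{K-2}=\sum_lq_l\,\frac l{l+3}.
\]
By \eqref{EqStrong} with $j=2l$, the sequence $(l!\,g_l)$ is log-concave. Therefore, $(l+1)g_{l+1}g_{l'}\geq(l'+1)g_{l'+1}g_l$ whenever $l<l'$. Also,
\[
q_l=\binom{2l}l\cdot\frac{2(2l+1)}{(l+1)(l+2)}\cdot(l+1)g_{l+1},
\]
and the middle factor is nonincreasing in $l$. It follows that $q_lp_{l'}\geq q_{l'}p_l$ for $l<l'$. Multiplying this inequality by $\frac{l'}{l'+1}-\frac l{l+1}$ and summing over $l<l'$ gives
\[
b_{K-1}^2\geq b_K\sum_lq_l\,\frac l{l+1}.
\]
Since $g_K=a_0=0$, only the indices $l\leq K-2$ contribute to this sum. For these indices,
\[
\frac{l+3}{l+1}\geq\frac{K+1}{K-1}\geq\frac{K(K+2)}{K^2-1},
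\]
and \eqref{EqCenter} follows.
\end{proof}

\section{Concluding Remarks}

The peak polynomial of the identity has degree $\lfloor(n-1)/2\rfloor$. Thus, the strongest possible form of Theorem~\ref{ThmPeak} would have order $\lfloor(n-1)/2\rfloor$ in place of $\lceil n/2\rceil=\lfloor(n-1)/2\rfloor+1$. We have neither proved nor disproved that form.

Two other problems remain open. First, Theorem~\ref{ThmFast} is nearly linear only when $\phi$ is rational, and it would be interesting to remove this hypothesis. Second, for $\{0,1,2\}$-trees and binary trees, every refinement in \cite[Theorems 4.3 and 4.4]{Postorder} is an affine function of the statistic in Theorem~\ref{ThmMain}. This fails once three children are allowed, and we do not know whether the $r$-ary trees with a given postorder are log-concave by number of leaves when $r\geq3$.

\begin{thebibliography}{99}

\bibitem{Bona02} M. B\'ona, Symmetry and unimodality in $t$-stack sortable permutations, \emph{J. Combin. Theory Ser. A} 98 (2002), 201--209.

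\bibitem{Bona} M. B\'ona, \emph{Combinatorics of Permutations}, second edition, CRC Press, 2012.

\bibitem{Bousquet} M. Bousquet-M\'elou, Sorted and/or sortable permutations, \emph{Discrete Math.} 225 (2000), 25--50.

\bibitem{Actions} P. Br\"and\'en, Actions on permutations and unimodality of descent polynomials, \emph{European J. Combin.} 29 (2008), 514--531.

\bibitem{BFJ} P. Br\"and\'en, L. Ferroni, and K. Jochemko, Preservation of inequalities under Hadamard products, preprint, 2024.

\bibitem{BH} P. Br\"and\'en and J. Huh, Lorentzian polynomials, \emph{Ann. of Math.} 192 (2020), 821--891.

\bibitem{CK} D. G. Cantor and E. Kaltofen, On fast multiplication of polynomials over arbitrary algebras, \emph{Acta Inform.} 28 (1991), 693--701.

\bibitem{CG} Z. Chen and Y. Gu, Fast sampling of $b$-matchings and $b$-edge covers, \emph{Proc. SODA} (2024); arXiv:2304.14289.

\bibitem{Postorder} C. Defant, Postorder preimages, \emph{Discrete Math. Theor. Comput. Sci.} 19(1) (2017), \#3.

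\bibitem{Counting} C. Defant, Counting 3-stack-sortable permutations, \emph{J. Combin. Theory Ser. A} 172 (2020), 105209.

\bibitem{Troupes} C. Defant, Troupes, cumulants, and stack-sorting, \emph{Adv. Math.} 399 (2022); arXiv:2004.11367.

\bibitem{Fertilitopes} C. Defant, Fertilitopes, \emph{Discrete Comput. Geom.} 70 (2023); arXiv:2102.11836.

\bibitem{LogConcave} C. Defant, Log-concavity in Narayana transforms and stack-sorting fibers, arXiv:2611.13479 (2026).

\bibitem{FPV} L. Ferroni, G. Panova, and L. Venturello, Preservation of log-concavity on gamma polynomials, arXiv:2502.08948 (2025).

\bibitem{GG} J. von zur Gathen and J. Gerhard, \emph{Modern Computer Algebra}, third edition, Cambridge University Press, 2013.

\bibitem{KN} J. Kahn and M. Neiman, A strong log-concavity property for measures on Boolean algebras, \emph{J. Combin. Theory Ser. A} 118 (2011), 1749--1760.

\bibitem{MM} K. M\'esz\'aros and A. H. Morales, Flow polytopes of signed graphs and the Kostant partition function, \emph{Int. Math. Res. Not.} (2015); arXiv:1208.0140.

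\bibitem{ST} D. D. Sleator and R. E. Tarjan, A data structure for dynamic trees, \emph{J. Comput. System Sci.} 26 (1983), 362--391.

\bibitem{West} J. West, \emph{Permutations with Forbidden Subsequences and Stack-Sortable Permutations}, Ph.D. thesis, MIT, 1990.

\end{thebibliography}
\end{document}
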